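\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\MakeQueue}{\mathsf{MakeQueue}}
\newcommand{\Insert}{\mathsf{Insert}}
\newcommand{\FindMin}{\mathsf{FindMin}}
\newcommand{\Meld}{\mathsf{Meld}}
\newcommand{\Delete}{\mathsf{Delete}}

\title{Priority Queues with Constant-Time Melds\\
       and Near-Sorting Worst-Case Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study meldable priority queues on the word RAM, with a time bound on every
single operation.  Take any linear-space, non-meldable priority queue with
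worst-case operation time $P$.  For every fixed $\varepsilon>0$, we transform
it deterministically into a linear-space meldable queue in which $\Insert$,
$\FindMin$, and $\Meld$ take $O(1)$ worst-case time and $\Delete$ takes
\[
  O\bigl(P+(\log\log N)^{\varepsilon}\bigr)
\]
worst-case time.  Here $N$ bounds the number of live elements.  Up to the
additive term, worst-case meldable queues are therefore as easy as sorting.
For integer keys, a deletion takes $O(\log\log N)$ deterministic time or
$O(\sqrt{\log\log N})$ expected time.  These bounds were known in amortized
form, through a construction based on union-find, a problem whose worst-case
complexity is $\Theta(\log N/\log\log N)$.

Our construction never needs to complete a find within one operation.  It
compresses paths in interruptible pieces and always serves the unfinished piece
with the smallest key.  Small age certificates decide how trees are linked.
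They make the compression efficient for every key threshold and in every busy
period at once, and this keeps the unfinished work behind the minimum.
\end{abstract}

\section{Introduction}

A meldable priority queue supports insertion, deletion, access to the minimum,
and the union of two queues.  For keys that can only be compared, its
worst-case complexity is settled: deletion takes logarithmic time and the other
operations take constant time~\cite{Brodal95,Brodal96,BLT25}.  For integer keys
without melding, Thorup showed that priority queues are equivalent to
sorting~\cite{Thorup07}.  This gives $O(\log\log n)$ deterministic
time~\cite{Han04} and $O(\sqrt{\log\log n})$ expected time~\cite{HT02} per
update.

Melding ties the integer problem to union-find.  Mendelson, Tarjan, Thorup, and
Zwick~\cite{MTTZ06}, improving on~\cite{MTZ04}, placed a non-meldable queue at
every node of a union-find forest.  They obtained constant-time melds at the
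price of an additive inverse-Ackermann term per deletion.  Their bounds are
amortized, because a deletion follows a find path.  In the worst case, union
time $k$ permits find time $O(\log_k n)$ and nothing
better~\cite{Blum86,FS89,ABR99}.  Union-find with deletions, which arose
together with meldable heaps~\cite{KST02a,KST02b}, is now understood equally
well.  Alstrup et al.\ made deletion constant-time~\cite{ATGRZ14}, and Li and
Hong recently did so along the entire worst-case tradeoff~\cite{LH26}.  Even
with these optimal structures, a queue that performs a union per meld and a
find per deletion spends $\Omega(\log n/\log\log n)$ time on some operation.

We show that meldable queues do not inherit this barrier.  To our knowledge, no
earlier meldable queue for general integer keys supports all operations in
$o(\log n/\log\log n)$ worst-case time.  Table~\ref{tab:comparison} compares
the bounds.

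\begin{table}[t]
  \centering
  \caption{Priority queues with constant-time $\Insert$ and $\FindMin$.  The
  parameter $P$ is the time of an arbitrary non-meldable queue.  In
  \cite{MTTZ06}, $N$ counts all operations; elsewhere it bounds the number of
  live elements.}
  \label{tab:comparison}
  \begin{tabular}{@{}lccl@{}}
    \toprule
    Result & $\Meld$ & $\Delete$ & Guarantee \\
    \midrule
    Brodal~\cite{Brodal95} & $O(1)$ & $O(\log N)$ & worst case \\
    Thorup~\cite{Thorup07}, with \cite{Han04,AHRT05}
      & none & $O(\log\log N)$ & worst case \\
    Mendelson et al.~\cite{MTTZ06}
      & $O(1)$ & $O(P+\alpha(N))$ & amortized \\
    This paper & $O(1)$ & $O(P+(\log\log N)^{\varepsilon})$ & worst case \\
    This paper, with \cite{Han04} & $O(1)$ & $O(\log\log N)$ & worst case \\
    \bottomrule
  \end{tabular}
\end{table}

\paragraph{Our approach.}
We also use a forest of non-meldable queues.  A deleted element stays behind as
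a \emph{ghost}, and removing a ghost compresses a path.  When the time budget
runs out, the unfinished compression leaves a new ghost.  Each deletion works
on the smallest ghosts of its queue.

Suppose that the ghosts catch up with the minimum, whose key is $\tau$.  Look
back over the period in which some ghost of key at most $\tau$ was always
present.  Every piece of work in that period started at a key of at most
$\tau$.  Moreover, every element below $\tau$ has been deleted, so such
elements are no more numerous than the deletions.  An amortized bound on the
work at these keys would give a contradiction.

The difficulty is that this bound must hold from an arbitrary starting state
and must ignore all larger keys.  The usual inverse-Ackermann analysis of union
by size fails here, since large keys can decide every link.  We therefore keep
several roots in each queue and link them by different rules.  Most rules use a
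certificate that the queue has recently worked on small keys for a long time.
Such certificates are expensive to produce, so the roots they protect are
rarely replaced.

\paragraph{Contributions.}
The paper has three main parts.
\begin{enumerate}[leftmargin=2em]
  \item We give a black-box worst-case transformation from non-meldable to
  meldable queues.  It keeps linear space and supports deletion of arbitrary
  elements.
  \item We reduce its worst-case guarantee to an amortized bound on
  tree-shaped busy periods.
  \item We prove that bound by means of age certificates, which are read off
  the compressed paths in constant time per step.
\end{enumerate}

Several ingredients are borrowed.  Path compression in a forest of queues comes
from~\cite{MTZ04,MTTZ06}.  Ghosts resemble the vacant nodes of~\cite{KST02a}
and the hollow nodes of~\cite{HKTZ17}.  Moving a vacancy to the root is the
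usual deletion method for binomial queues~\cite{Vuillemin78}.  Busy periods are
a standard tool in deadline scheduling~\cite{LL73}.

\section{Model and Main Result}
\label{sec:model}

We maintain disjoint queues of elements with integer keys under the following
operations.
\begin{description}[leftmargin=9em,style=nextline]
  \item[$\MakeQueue()$] Return a new empty queue.
  \item[$\Insert(H,x)$] Add the element $x$ to $H$ and return a handle to it.
  \item[$\FindMin(H)$] Return an element of $H$ with least key.
  \item[$\Meld(H_1,H_2)$] Consume two distinct queues and return their union.
  \item[$\Delete(H,x)$] Remove $x$, given by its handle, from the queue $H$
  that contains it.
\end{description}
Deleting the minimum and changing a key each take two of these operations.  A
sufficiently large upper bound $N$ on the total number of live elements is
fixed at initialization.  The number of operations is unrestricted.

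The machine is a word RAM with multiplication and word length $w\ge\log N$.
Logarithms are binary.  Space counts allocated words, blocks are allocated and
released in constant time, and constants that depend only on the parameters are
precomputed.  Keys may occupy $O(1)$ words, since a constant multiple of the
word length can be simulated with constant overhead.  By appending insertion
numbers, we assume that all elements have distinct keys.

A \emph{base queue} is a linear-space, non-meldable priority queue for such
keys.  It supports creation, insertion, and access to the minimum in $O(1)$
worst-case time.  It supports deletion by handle in worst-case time $P\ge1$
when it has at most $N^2$ entries.  The constant bounds are no restriction.
Alstrup, Husfeldt, Rauhe, and Thorup~\cite{AHRT05} convert any queue with
operation time $P$ into one with constant-time insertion and minimum and with
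deletion time $O(P)$.  Their conversion preserves worst-case bounds and
expected bounds.

We also use the \emph{small sets} of P\u{a}tra\c{s}cu and Thorup~\cite{PT14}.
These store $w^{O(1)}$ integers in linear space and support insertion,
deletion, successor, rank, and select deterministically in constant time.

\begin{theorem}[Main theorem]
\label{thm:main}
For every base queue and every integer $1\le r\le\log N$, there is a meldable
priority queue in which $\MakeQueue$ and $\FindMin$ take $O(1)$, $\Insert$ and
$\Meld$ take $O(r)$, and $\Delete$ takes
\[
  O\bigl(rP+r^2(\log\log N)^{1/r}\bigr)
\]
worst-case time.  The transformation is deterministic and uses $O(r(n+q))$
words for $n$ live elements in $q\ge1$ queues.
\end{theorem}

Thorup~\cite{Thorup07} proved that if $n$ keys can be sorted in time $nS(n)$
and linear space, with $S$ nondecreasing, then there is a linear-space priority
queue with constant-time minimum and $O(S(n))$ time for each update.  One may
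take $S(n)=O(\log\log n)$ deterministically~\cite{Han04} and
$S(n)=O(\sqrt{\log\log n})$ in expectation~\cite{HT02}.  Choosing
$r=\lceil1/\varepsilon\rceil$ gives the following.

\begin{corollary}[Reduction to sorting]
\label{cor:sorting}
For every fixed $\varepsilon>0$, there is a linear-space meldable priority
queue in which each $\Delete$ takes $O(S(N^2)+(\log\log N)^\varepsilon)$ time
and each other operation takes $O(1)$ time.  In particular, $\Delete$ can take
$O(\log\log N)$ time with all bounds deterministic and worst-case, or
$O(\sqrt{\log\log N})$ time with all bounds holding in expectation for each
individual operation.
\end{corollary}

The expected version follows because we bound the number of base-queue calls in
the worst case, and these calls do not depend on the base queue's random
choices.

The construction uses the parameters
\begin{gather*}
  L=\lceil\log(2N+2)\rceil,\qquad
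  \lambda=\max\bigl\{2,\lceil(\log L)^{1/r}\rceil\bigr\},\\
  k_0=0,\qquad k_j=\min\{2^{\lambda^j},L\}\quad(1\le j\le r).
\end{gather*}
They satisfy
\begin{equation}
  4\le k_1\le2^\lambda,\qquad
  k_j\le k_{j+1}\le k_j^{\lambda}\quad(1\le j<r),\qquad
  k_r=L.
  \label{eq:scales}
\end{equation}
The time budgets are
\[
  c=108r,\qquad t=5Cr\lambda,\qquad g=5C,
\]
where the positive integer $C$ is the absolute constant of
Lemma~\ref{lem:moves}.  Until Section~\ref{sec:bounds} we assume that at most
$2^L$ insertions occur in total.  Rebuilding then removes this assumption.

\section{A Local Bin Module}
\label{sec:bins}

The nodes of our forests are \emph{bins}.  A bin is a non-meldable queue of
\emph{entries}, ordered by their \emph{labels}.  Each entry points to its bin.
This section adds two features to the base queue.

\subsection{Buffers}

A bin has a \emph{main part}, which is a base queue, and a \emph{buffer}.  The
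buffer is a small set whose entries are also linked in order of arrival.  The
caller chooses the part that receives a new entry.  Whenever the buffer has
more than $tL$ entries, its oldest entry moves to the main part.

Since $tL=w^{O(1)}$, adding an entry and finding the least entry take constant
time.  Removing an entry takes constant time in the buffer and $O(P)$ time in
the main part.  To change a label, we remove the entry and put it back in the
same part.  We regard it as the same entry, with the same creation time.

\subsection{Logs}

Each bin also has a \emph{log}, a sequence of keys that grows by appending.  We
need only partial information about it.

\begin{definition}[Summary]
A \emph{summary} of a sequence of length $\ell$ is a pair $(a,h)$, where
$a=\min\{\ell,L\}$ and $h$ is the maximum of some suffix of length at least
$a$.  The maximum of the empty sequence is $-\infty$.
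\end{definition}

Summaries compose in constant time.  Let a sequence with summary $(a_1,h_1)$ be
followed by one with summary $(a_2,h_2)$.  If $a_2=L$, then $(L,h_2)$
summarizes the concatenation.  Otherwise $h_2$ covers the whole second
sequence, and $(\min\{a_1+a_2,L\},\max\{h_1,h_2\})$ is a summary.

\begin{lemma}[Logs]
\label{lem:log}
A bin $B$ can maintain its log in $O(1+|B|)$ words, with $O(1)$ worst-case time
per appended value and per created or removed entry, so that the following
query takes $O(1)$ time: given an entry $e$ of $B$, summarize the values
appended since $e$ was created.
\end{lemma}

\begin{proof}
Let $s$ be the length of the log.  An entry stores as its \emph{stamp} the
value of $s$ at its creation.  A stamp $p$ is \emph{active} if some present
entry has it and $s-p<L$.  We keep an ordered, doubly linked list with one
record per active stamp.  The record of $p$ counts the entries with that stamp.
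Its value is the maximum of the log from position $p+1$ through the next active
stamp, or through $s$ if there is none.  When a count reaches zero, we fold the
value into the preceding record, if any, and drop the record.

An append updates the last record, if any.  It also updates a variable $z$, the
maximum of the log after the most recently expired stamp.  A stamp $p$
\emph{expires} if it was active and the append makes $s-p=L$.  We then set $z$
to the maximum over all records and drop the record of $p$, which is the first.

Consider a query with stamp $p$.  If $p$ is active, return $s-p$ and the
maximum over the records from $p$ onward.  Otherwise $p$ has expired.  The most
recently expired stamp then lies between $p$ and $s-L$, so $(L,z)$ is a valid
answer.

It remains to support range maxima over the records.  Index them by $p\bmod L$,
so that a query covers at most two intervals.  As $L=O(w)$, they fit in a trie
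of constant depth and degree $\lceil w^{1/4}\rceil$.  Only nonempty trie nodes
are stored.  A node keeps its children in two small sets, one ordered by digit
and one by subtree maximum, with ties broken by digit.  It also keeps $O(1)$
words that list the digits in the second order.  This list is updated by a rank
query and shifts.  To find the best child with digit in a given interval,
compare all listed digits with the endpoints in parallel and take the most
significant surviving field~\cite{FW93}.  Every operation thus spends constant
time at a constant number of trie nodes.
\end{proof}

\section{Item and Token Forests}
\label{sec:forests}

We divide an execution into \emph{events}.  Each $\MakeQueue$, $\Insert$, and
$\Meld$ is one event.  A $\Delete$ consists of a \emph{marking} event followed
by at most $c$ events called \emph{rounds}.  A \emph{state} is one queue
between two events.  An event has at most two input states and one output
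state.  The states and events leading to a state therefore form a tree, its
\emph{history}.

\subsection{Items, tokens, and bins}

An \emph{item} is an element or a \emph{ghost}.  A ghost has the key of some
present or deleted element.  Items are ordered by key, and among equal keys the
more recently created item comes first.  We write $\kappa$ for the least key of
a ghost in the queue, with $\kappa=\infty$ if there is none.

A queue has \emph{item bins} and \emph{token bins}.  Each bin has a permanent
\emph{type} in $\{0,\ldots,r+1\}$.  For each type $j$, one item bin $I_j$ and
one token bin $T_j$ are \emph{open}.  All other bins are \emph{closed}.  A
closed bin is nonempty and is the \emph{child} of exactly one entry, its
\emph{parent entry}, which lies in a bin of the same kind.  An entry has at
most one child, and the links go both ways.  Entries are created only in open
bins, and only a meld closes a bin.  The bins thus form two forests whose roots
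are the open bins.

An entry of an item bin holds an item, which is its label and points back to
it.  An entry of a token bin takes one of two forms.  Either it is a childless
\emph{token}, labelled by a ghost, or it has a child and carries the least
label in that child.  The key of an entry is the key of its label.

A round may move an item from a parent entry into an entry of the child bin.
The receiving entry is called \emph{lowered} from then on.

\begin{invariant}[Forest order]
\label{inv:forest}
In every state:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
  \item every item is held by exactly one entry and precedes all labels in that
  entry's child;
  \item every ghost has exactly one token;
  \item a lowered entry is least in its bin, and the parent entry of that bin
  is lowered or holds a ghost.
\end{enumerate}
\end{invariant}

Hence the open item bins reveal the least item, and the open token bins reveal
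the least ghost, in $O(r)$ time.

\subsection{Ages and certificates}

The \emph{peak} of a round is the larger of the values of $\kappa$ in its input
and output.  The \emph{trail} of a closed bin $Q$ is the sequence of peaks of
the rounds completed, since $Q$ was closed, on the queues containing $Q$.  The
\emph{age} of $Q$ is the length of its trail.  Its \emph{class} is the largest
$j\le r$ for which the age is at least $k_j$.

The log of a bin lists the peaks of the rounds completed while it was open.  An
entry with a child stores a summary of the child's trail as of the entry's
creation.  If $e$ lies in $B$ and has child $Q$, then
\begin{equation}
  \operatorname{trail}(Q)
  =(\text{trail of $Q$ when $e$ was created})
   \cdot(\text{log of $B$ since then})
   \cdot\operatorname{trail}(B),
  \label{eq:trail}
\end{equation}
where the last part is empty if $B$ is open.  By Lemma~\ref{lem:log}, a descent
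from an open bin can therefore summarize the trail of each bin it reaches in
constant time.

A queue also stores its minimum element, its \emph{weight}, which is the number
of insertions in its history, and thresholds $\theta_1,\ldots,\theta_r$.

\begin{invariant}[Age certificate]
\label{inv:certificate}
In every state and for $1\le j\le r$, we have $\theta_j\ge\kappa$.  If
$\theta_j<\infty$, then some path in the history ends at this state, contains
at least $k_j$ rounds, and has peak at most $\theta_j$ in each of its last
$k_j$ rounds.
\end{invariant}

\section{Operations}
\label{sec:operations}

\subsection{Primitives}

The first two primitives apply to a closed bin $Q$ that currently has no parent
entry and whose trail summary $(a,h)$ is known.

\paragraph{Park.}
If $Q$ is a token bin, create an entry in $T_0$ with child $Q$.  If $Q$ is an
item bin, create a ghost with the key of the least item in $Q$.  Put it in a
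new entry of $I_0$ with child $Q$, and add its token to $T_0$.

\paragraph{Pop.}
Let $j$ be the class of $Q$.  If $j\ge1$, set
$\theta_j\gets\min\{\theta_j,h\}$.  The \emph{target} of the pop is
\[
  i=\begin{cases}
    r+1 & \text{if $Q$ has class $r$ and type $r$,}\\
    j   & \text{otherwise.}
  \end{cases}
\]
Remove the least entry $e$ from $Q$.  If $Q$ is an item bin, put the item of
$e$ in a new entry of $I_i$, and make $Q$ its child unless $Q$ is now empty.
If $Q$ is a token bin and is still nonempty, create an entry of $T_i$ with
child $Q$.  An emptied bin is discarded.  The child of $e$, if any, is left
without a parent entry.

\paragraph{Lower.}
Given a vacant entry of a closed item bin, move into it the item held by the
bin's parent entry.  The parent entry becomes vacant.  No child pointer, stamp,
or summary changes.

\medskip
Entries created by pops go to buffers, and all other entries go to main parts.
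A \emph{move} is a pop or a lowering.  It is \emph{slow} if the entry that it
removes or fills lies in a main part.

\subsection{Rounds}

A round has three stages.  A stage is \emph{cut} if it needs another move after
it has made $t$ moves or $g$ slow moves.  The remaining stages are then
skipped.

A \emph{walk} from an entry of an open bin first removes that entry.  Then, as
long as the entry removed last has a child, it pops that child.  If the stage
is cut, it parks the child instead and stops.  The stages are as follows.
\begin{enumerate}[leftmargin=2em]
  \item Walk from the least entry of the open token bins.  Unless it is cut,
  this walk ends by removing the token of the least ghost.
  \item Destroy that ghost, leaving its entry vacant.  While the vacant entry
  lies in a closed bin, perform a lowering.  If the stage is cut, fill the
  vacant entry with a new ghost that has the key of the item moved last, and
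  add its token to $T_0$.
  \item Walk from the vacant entry, which now lies in an open bin.
\end{enumerate}
Every round finishes by computing its peak $\pi$, appending $\pi$ to the logs
of all open bins, and setting $\theta_j\gets\max\{\theta_j,\pi\}$ for all $j$.

\subsection{\texorpdfstring{$\MakeQueue$, $\Insert$, and $\FindMin$}{MakeQueue, Insert, and FindMin}}

A new queue has empty open bins, weight zero, and all thresholds infinite.  An
insertion puts the element in a new childless entry of $I_0$, increments the
weight, and updates the stored minimum.  $\FindMin$ returns the stored minimum.

\subsection{\texorpdfstring{$\Meld$}{Meld}}

Each type is won by one of the two inputs, with ties broken arbitrarily:
\begin{itemize}[leftmargin=2em]
  \item type $0$ by the input with smaller $\kappa$;
  \item type $j$, for $1\le j\le r$, by the input with smaller $\theta_j$;
  \item type $r+1$ by the input with larger weight.
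\end{itemize}
For each type, the winner's two open bins remain open in the result.  Every
losing open bin is discarded if it is empty.  Otherwise it is closed and parked
in the result, with an empty trail.  The weights are added.  Each threshold,
and the stored minimum, becomes the smaller of the two input values.

\subsection{\texorpdfstring{$\Delete$}{Delete}}

The marking event turns $x$ into a ghost, with its entry and its place in the
order unchanged, and adds its token to $T_0$.  Then $c$ rounds are performed,
or fewer if no ghost remains.  After the marking and after each round, inspect
the least item.  If it is an element, store it as the minimum.  If there is no
item, record that the queue is empty.

\section{Correctness}
\label{sec:correctness}

\begin{lemma}[The forests stay ordered]
\label{lem:forest}
Every event preserves Invariant~\ref{inv:forest}, and no entry is filled by a
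lowering twice.
\end{lemma}

\begin{proof}
Tokens are created and removed together with their ghosts, which gives (ii).
Insertions and markings clearly preserve (i) and (iii).  A parked item bin
receives a parent entry holding a ghost, and this ghost precedes all items of
the bin by the tie rule.  A popped item bin is placed below its former least
item.  It has lost its only lowered entry, if it had one.  Thus parking and
popping restore (i) and (iii) for the bin they treat.  This covers melds and
walks.

Consider stage 2, and let $e$ be the entry of the least ghost.  By (i), all
proper ancestors of $e$ hold elements.  By (iii), every lowered entry has a
proper ancestor that holds a ghost.  So neither $e$ nor any ancestor of $e$ is
lowered, which proves the last claim.  It also follows from (iii) that the bins
on this path contain no lowered entries.

A lowering brings in an item that precedes everything in and below the bin.
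The filled entry becomes least in the bin and satisfies (i).  Its parent entry
is then lowered, or filled with a ghost, or removed by the walk of stage 3.  A
ghost created at a cut has the key of the element $y$ moved last.  It precedes
$y$, which is least in the child.  It follows the element in the next parent
entry, whose key is strictly smaller.  Hence (i) and (iii) hold when the round
ends.
\end{proof}

\begin{lemma}[The certificates stay valid]
\label{lem:certificate}
Only a round can increase $\kappa$, and every event preserves
Invariant~\ref{inv:certificate}.
\end{lemma}

\begin{proof}
Only rounds destroy ghosts.  Any other event therefore keeps
$\theta_j\ge\kappa$, and it extends the witnessing path of the input that
supplies $\theta_j$.

A pop that decreases $\theta_j$ sets it to the maximum of a trail suffix of
length at least $k_j$.  That trail lies on a path ending at the input of the
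current round, so this path is a witness.  Finally, $\theta_j$ is raised to at
least the current peak.  This extends the witness through the round and gives
$\theta_j\ge\kappa$.
\end{proof}

Insertions and melds maintain the stored minimum directly.  Rounds do not
change the set of elements.  The correctness of $\FindMin$ therefore comes down
to the following statement, which the next section proves.

\begin{lemma}[Progress]
\label{lem:progress}
At one or more of the inspections made by each $\Delete$, the least item is an
element or the queue has no item.
\end{lemma}

\section{Busy Periods}
\label{sec:busy}

Suppose that some $\Delete$ violates Lemma~\ref{lem:progress}.  It performs all
$c$ rounds and ends in a state $s^*$.  We work in the history of $s^*$.  All
constants hidden in this section are absolute; in particular, they do not
depend on $r$, $t$, or $g$.

\subsection{The window}

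Let $\tau$ be the least key of an element in $s^*$.  If $s^*$ has no element,
let $\tau$ be the largest key ever inserted.  An item or entry is
\emph{relevant} if its key is at most $\tau$.  A state is \emph{busy} if
$\kappa\le\tau$ holds in it and in all later states up to $s^*$.  All states
inspected by the failing deletion are busy.

The \emph{window} $W$ is the set of events with a busy input.  There are two
ways to enter it.  A \emph{source} is a busy state produced by an event outside
$W$.  An \emph{idle input} is a non-busy input of a meld in $W$.  Idle inputs,
and the inputs of an event that produces a source, have no relevant ghost.  The
sources and idle inputs have pairwise disjoint histories.

Let $D$ be the number of markings with a busy output, and let $\rho$ be the
number of rounds in $W$.  Each such marking is followed by $c$ rounds in $W$,
so
\begin{equation}
  D\ge1,\qquad \rho\ge cD=108rD.
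  \label{eq:rounds}
\end{equation}
A relevant element of a busy state is either marked later or is the minimum of
$s^*$.  There are therefore at most $D+1\le2D$ such elements.

A move in $W$ is \emph{relevant} if the entry that it removes or fills is
relevant.  In a round of $W$, all moves of stages 1 and 2 are relevant, since
their keys do not exceed that of the least ghost.  In stage 2 this is true of
both the old and the new keys, so no entry changes its relevance within $W$.
The removed keys are nondecreasing along a walk, so its relevant pops form a
prefix.

Call a bin \emph{local} if it is closed by a meld in $W$ while it contains a
relevant entry.  Call an entry \emph{tracked} if it is created by a pop in $W$.

\begin{lemma}[Size of the window]
\label{lem:window}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
  \item There are at most $(12r+32)D=O(\rho)$ local bins.
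  \item At most $\rho/2$ relevant ghosts are present in sources or are created
  in $W$ by markings and melds.  No round in $W$ increases the number of
  relevant ghosts.
  \item Only $O(\rho)$ relevant untracked entries occur in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
A source is produced by a marking, a round, or a meld.  In the last two cases,
a new relevant ghost copies the key of an item that is still present.  That
item is an element, because the inputs had no relevant ghost.  Thus at most $D$
sources come from markings and at most $2D$ from other events.  A source has at
most $r+2$ relevant ghosts, and their tokens are the only relevant entries in
its token bins.

The busy states form a tree whose leaves are the sources.  So fewer than $3D$
melds have two busy inputs.  Also, at most $3D$ deletions have a round in $W$.
Indeed, such a deletion has a marking with a busy output, or else one of its
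rounds produces a source.

For (a), we claim that every local bin $B$ is of one of three kinds:
\begin{enumerate}[leftmargin=2em]
  \item $B$ has type $0$ and is closed by a meld with two busy inputs;
  \item $B$ is open in a source or during a round of $W$;
  \item $B$ is open in an idle input and holds a relevant element there.
\end{enumerate}
Every relevant entry of an idle input holds an element.  So if $B$ comes from
an idle input of the meld that closes it, it is of the third kind.  Otherwise
it comes from a busy input.  If $B$ has type $0$, then the winner also has
$\kappa\le\tau$, and $B$ is of the first kind.  If $B$ has another type, only
pops add entries to it.  Follow $B$ back to a source or an idle input.  Unless
$B$ is of the second kind, we reach an idle input without passing a round.  The
relevant entry was then already present, and $B$ is of the third kind.  The
three kinds have at most $6D$, $2(r+2)\cdot6D$, and $2D$ members, which proves
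(a).

For (b), each relevant ghost created by a meld in $W$ belongs to the parking of
a local bin.  By \eqref{eq:rounds}, the total is at most
\[
  3(r+2)D+D+(12r+32)D=(15r+39)D\le54rD\le\rho/2.
\]
A round in $W$ creates at most one ghost, and only after it has destroyed a
relevant one.

For (c), the sources and idle inputs contain $O(rD)$ relevant entries.  Within
$W$, insertions add at most $2D$ and markings add at most $D$.  Melds add at
most two per local bin, and cuts add at most two per round.
\end{proof}

\subsection{Certified roots are rarely closed}

For $1\le j\le r$, a busy state is \emph{$j$-certified} if $\theta_j\le\tau$.
A \emph{$j$-hub} is a bin of type $j$ that is open in a $j$-certified state and
is closed later.

\begin{lemma}[Hubs are sparse]
\label{lem:hubs}
There are at most $2\rho/k_j$ $j$-hubs.  If a round in $W$ pops a local bin of
class $j\ge1$, then its output is $j$-certified.
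\end{lemma}

\begin{proof}
Every round in $W$ has peak at most $\tau$.  The trail of a local bin consists
of such peaks, which gives the second claim.  For the same reason, all states
after a $j$-certified state are $j$-certified.  The $j$-certified states, if
there are any, thus form a tree rooted at $s^*$.

Consider a leaf of this tree and the path given by
Invariant~\ref{inv:certificate}.  Its last $k_j$ rounds have $\kappa\le\tau$ at
their inputs and outputs, and no other event increases $\kappa$.  These rounds
therefore belong to $W$.  Distinct leaves have disjoint histories, so there are
at most $\rho/k_j$ leaves.  Hence at most $\rho/k_j$ melds have two
$j$-certified inputs.

When a $j$-hub is closed, its queue is $j$-certified and loses type $j$.  The
winner has $\kappa\le\theta_j\le\tau$, so it is busy and $j$-certified too.
Each such meld closes at most two bins of type $j$.
\end{proof}

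\subsection{Counting moves}

The next lemma adapts the classical analysis of path compression without
balanced linking~\cite{TvL84}.

\begin{lemma}[Young bins]
\label{lem:young}
Let $\mathcal B$ be a set of bins, and let $K,\beta\ge2$.  The number of pops
in $W$ on bins of $\mathcal B$ at age less than $K$ is at most
\[
  2\rho\,(1+\log_\beta K)+|\mathcal B|\,(1+\beta\ln K).
\]
Moreover, the ages of the popped bins are nondecreasing along each walk.
\end{lemma}

\begin{proof}
Write $A(Q)$ for the age of $Q$ plus one.  At a pop of $Q$, let $p$ be the
value of $A(Q)$ at its previous pop, or zero if there was none.  We claim that
every bin $B$ popped earlier in the same walk satisfies
\begin{equation}
  A(B)\le A(Q)-p.
  \label{eq:ages}
\end{equation}
First let $B$ directly precede $Q$.  The parent entry of $Q$ was created in $B$
while $B$ was open, and no earlier than the closing of $Q$ and the previous pop
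of $Q$.  So $B$ was closed by a later meld, which gives \eqref{eq:ages}.  In
particular, ages are nondecreasing along the walk, and \eqref{eq:ages} extends
to all earlier bins.

Now consider only the pops counted in the lemma; they have $1\le A\le K$.  Call
one a \emph{jump} if it is the first in its walk, or if its value of $A$ is at
least $\beta$ times that of the preceding one.  Each of the at most $2\rho$
walks has at most $1+\log_\beta K$ jumps.

At any other pop, \eqref{eq:ages} gives $A(Q)-p>A(Q)/\beta$, and therefore
$A(Q)>e^{1/\beta}p$.  For a fixed bin this happens at most once with $p=0$ and
at most $\beta\ln K$ times with $p\ge1$.
\end{proof}

The class of a pop is the class of the popped bin.  A relevant pop of a bin $Q$
in $W$ is \emph{regular} if all of the following hold:
\begin{itemize}[leftmargin=2em]
  \item $Q$ is local;
  \item the pop is not the first of its walk;
  \item the parent entry of $Q$, which has just been removed, is tracked;
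  \item $Q$ has the same class as at its previous pop.
\end{itemize}
The other relevant pops in $W$ are \emph{irregular}.

\begin{lemma}[Regular and irregular pops]
\label{lem:regular}
Each class has $O(\rho)$ irregular pops.  A regular pop with target $i$
directly follows a relevant pop of a local bin of type $i$.  If $1\le i\le r$,
that bin is an $i$-hub.
\end{lemma}

\begin{proof}
A closed bin that has a relevant entry and is not local was closed outside $W$,
so all its entries are untracked.  A failure of the first or third condition
thus consumes a relevant untracked entry.  By Lemma~\ref{lem:window}(c), this
happens $O(\rho)$ times.  The second condition fails at most $2\rho$ times.
Classes never decrease, so each local bin enters a given class at most once.
Lemma~\ref{lem:window}(a) then bounds the remaining failures.

At a regular pop of $Q$, the tracked parent entry was created by the previous
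pop of $Q$.  That pop lies in $W$ and had the same class, so it had the same
target $i$.  It put the entry in an open bin $B$ of type $i$, and the current
walk has just popped this relevant entry from $B$.  Hence $B$ has been closed
in the meantime and is local.  If $1\le i\le r$, then $Q$ had class $i$.  By
Lemma~\ref{lem:hubs}, $B$ was open in an $i$-certified state.
\end{proof}

\begin{lemma}[Sparse families]
\label{lem:sparse}
Any set of at most $2\rho/L$ bins receives $O(\rho)$ relevant pops in $W$.
Also, there are $O(\rho)$ regular pops with target $r$.
\end{lemma}

\begin{proof}
A round pops a bin at most once, and $k_r=L$.  So each bin has at most $L$ pops
of class less than $r$.

Each bin $Q$ also has at most $L$ regular pops with target $r+1$.  Indeed, the
previous pop placed $Q$ below an open bin of type $r+1$, which has since been
closed.  The weight of the queue containing $Q$ has therefore at least doubled,
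and this weight always lies between $1$ and $2^L$.

Irregular pops of class $r$ number $O(\rho)$ in total.  Thus a set of at most
$2\rho/L$ bins receives $O(\rho)$ relevant pops, apart from regular pops with
target $r$.

A bin of type $r$ never has target $r$, and there are at most $2\rho/L$
$r$-hubs.  So the $r$-hubs receive $O(\rho)$ relevant pops.  By
Lemma~\ref{lem:regular}, every regular pop with target $r$ directly follows one
of these.  This proves the second claim and completes the first.
\end{proof}

\begin{lemma}[Work in the window]
\label{lem:moves}
There is an absolute constant $C$ such that $W$ contains at most
$Cr\lambda\rho$ relevant moves, of which at most $C\rho$ are slow.
\end{lemma}

\begin{proof}
We first count relevant pops.  By Lemma~\ref{lem:regular}, $O(r\rho)$ of them
are irregular.  We group the regular ones by target.

A regular pop with target $j<r$ has age less than $k_{j+1}$, and so does the
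pop before it.  For $j=0$, that preceding pop is on a local bin.  Apply
Lemma~\ref{lem:young} to the local bins with $K=k_1$ and $\beta=2$.  By
\eqref{eq:scales}, the count is $O(\lambda\rho)$.  For $1\le j<r$, the
preceding pop is on a $j$-hub.  Apply Lemma~\ref{lem:young} to the $j$-hubs
with $K=k_{j+1}\le k_j^\lambda$ and $\beta=\sqrt{k_j}$.  The count is at most
\[
  2\rho(1+2\lambda)
  +\frac{2\rho}{k_j}\Bigl(1+\lambda\sqrt{k_j}\,\ln k_j\Bigr)
  =O(\lambda\rho).
\]
Target $r$ accounts for $O(\rho)$ regular pops by Lemma~\ref{lem:sparse}.  A
regular pop with target $r+1$ directly follows a relevant pop of a bin of type
$r+1$.  That pop cannot have target $r+1$, so it has already been counted.  The
last group therefore at most doubles the total, which is $O(r\lambda\rho)$.

Next consider slow relevant pops.  Only $O(\rho)$ of them remove untracked
entries.  A tracked entry reaches a main part only after $tL$ later entries
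have entered the same buffer, and these are tracked too.  The window has at
most $2t\rho$ pops, so this happens in at most $2\rho/L$ bins.  By
Lemma~\ref{lem:sparse}, those bins receive $O(\rho)$ relevant pops.

Finally consider lowerings in $W$.  By Lemma~\ref{lem:forest}, they fill
distinct relevant entries of closed bins.  Such an entry stays in its part of
the bin until it is popped.  If it is popped, charge the lowering to that
relevant pop, which is slow whenever the lowering was.  Otherwise the entry
holds a relevant item of $s^*$.  By Lemma~\ref{lem:window}(b), there are at
most $\rho/2+1$ such items.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Call a round of $W$ \emph{full} if it has a cut stage in which all moves are
relevant.  A full round makes at least $t$ relevant moves or at least $g$ slow
relevant moves.  By Lemma~\ref{lem:moves}, the number of full rounds is at most
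\[
  \frac{Cr\lambda\rho}{t}+\frac{C\rho}{g}=\frac{2\rho}{5}.
\]

Take a round of $W$ that is not full.  All moves of its first two stages are
relevant, so neither stage is cut, and the round destroys a relevant ghost.  If
stage 3 is not cut, no ghost is created.  If it is cut, it has popped a key
greater than $\tau$, so the new ghost is not relevant.  In both cases the round
decreases the number of relevant ghosts.  By Lemma~\ref{lem:window}(b), there
are at most $\rho/2$ such rounds.

Thus $\rho\le2\rho/5+\rho/2$, which contradicts $\rho>0$.
\end{proof}

\section{Worst-Case Bounds}
\label{sec:bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First consider one instance of the structure with $M\le2^L$ insertions, in
which a queue is created only to receive an element.  By
Section~\ref{sec:correctness}, it answers $\FindMin$ correctly in constant
time.  Creating a queue takes $O(r)$ time, and an insertion takes $O(1)$.  A
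meld inspects and parks $O(r)$ bins and removes no entry, so it takes $O(r)$
time.

A round makes $O(t)$ moves.  It performs $O(g)=O(1)$ base-queue deletions: one
per slow move, and at most one more per stage.  Trail summaries cost constant
time per pop by \eqref{eq:trail}.  Since ages are nondecreasing along a walk,
all its classes are found with one scan of $k_1,\ldots,k_r$.  The remaining
work takes $O(r)$ time.  A deletion therefore takes
\[
  O\bigl(c(P+t)\bigr)=O(rP+r^2\lambda)
\]
time, and $\lambda=O((\log\log N)^{1/r})$.

The instance creates $O(rM)$ bins.  The number of ghosts grows only through
markings and through the closing of bins, so it is $O(rM)$.  Every entry holds
an item, is a token, or has a child.  By Lemma~\ref{lem:log}, the space is
$O(rM)$.  In particular, no bin has more than $N^2$ entries, and all counters
fit in $O(1)$ words.  When a queue loses its last element,
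Lemma~\ref{lem:progress} shows that it has no item left.  It then has no
entries or closed bins, and we release it in $O(r)$ time.

We now apply global rebuilding~\cite{Overmars83}.  Keep an old and a new
instance.  A user queue has at most one nonempty queue in each, and a meld
combines the corresponding parts.  Each instance lists its nonempty queues,
each of these points to its user queue, and each element records its instance.
Insertions go to the new instance.  After its own work, each user deletion
transfers two elements from the old instance to the new one, or fewer if none
is left.  A transfer deletes the minimum of any old queue and inserts it in the
new part of the same user queue, keeping its handle.  A \emph{phase} ends when
a deletion leaves the old instance empty, and the two instances then exchange
roles.  The emptied instance starts afresh.

Suppose that a phase starts with $n_0$ live elements.  It contains at most
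$n_0/2+1$ user deletions.  Throughout the phase, the live count $n$ thus
satisfies $n_0\le2n+2$.  The new instance has received at most
$n+n_0/2+1\le2n+2$ insertions, including transfers.  This is at most $2^L$, as
we assumed.  By the same bound for the previous phase, the old instance has
received at most $2n_0+2\le4n+6$ insertions.  The total space is therefore
$O(r(n+q))$.

Each user operation performs $O(1)$ operations on the instances.  An empty user
queue is a record of constant size, and the $O(r)$ cost of creating a part is
paid by the insertion that needs it.  This gives the stated bounds.
\end{proof}

Any priority queue sorts $n$ keys with $O(n)$ operations.  So with
constant-time insertion, deletion cannot be asymptotically faster than the
sorting time per key.  Corollary~\ref{cor:sorting} matches every sorting bound
with $S(n^2)=O(S(n))$ and $S(n)\ge(\log\log n)^{\Omega(1)}$.  For faster base
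queues, one may take $r=\lceil\log\log\log N\rceil$.  Then $\Insert$ and
$\Meld$ take $O(\log\log\log N)$ time, and $\Delete$ takes
$O((P+\log\log\log N)\log\log\log N)$ time.

\section{Discussion}

The theorem is consistent with the union-find lower bound because $\Delete$ is
told which queue contains its element.  The structure never has to verify this.
A deep ghost may wait through many operations, as long as smaller elements
remain in front of it.

If only an element handle is available, one can run the structure of Li and
Hong~\cite{LH26} alongside ours to recover the queue.  For any $k\ge2$,
insertion and melding then take $O(k)$ time.  Deleting an element or changing
its key takes $O(\log n/\log k+\log\log N)$ time in a queue of size $n$.  These
bounds are deterministic and worst-case, and the space remains linear.  Kaplan,
Shafrir, and Tarjan showed that union-find lower bounds do apply once keys can
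be decreased by handle alone~\cite{KST02b}.

Three questions remain open.  First, our additive term is larger than the
inverse-Ackermann term of the amortized transformation~\cite{MTTZ06}, and we do
not know whether any nonconstant term is needed.  Second, our time bounds
depend on the capacity $N$ rather than on the size of the queue involved.
Third, a key decrease costs as much as a deletion here, since it leaves a ghost
whose removal must be paid for.

\section{Conclusion}

Constant-time melding can be added to any priority queue while keeping
worst-case bounds, at an additive cost of $(\log\log N)^\varepsilon$ per
deletion.  Serving unfinished compressions in key order turns the worst-case
question into an amortized one about busy periods, and age certificates supply
the linking rule that this analysis needs.  For integer keys, the result is a
deterministic linear-space queue with $O(\log\log N)$ worst-case deletion and
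constant worst-case time for insertion, minimum, and melding.

\end{document}
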